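\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\BC{\mathbf C}
\newcommand\BR{\mathbf R}
\newcommand\BZ{\mathbf Z}
\newcommand\BP{\mathbf P}
\newcommand\CO{\mathcal O}
\newcommand\CB{\mathcal B}
\newcommand\CU{\mathcal U}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\vir{^{\operatorname{vir}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Br{\operatorname{Br}}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rem{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }

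\begin{document}
\title[Stable pairs at roots of unity]
{Refined stable pairs at roots of unity \\
and the real topological string on local $\BP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the total space of the canonical bundle of $\BP^2$, and let
$Z(x,y,Q)$ be the generating series of its $K$-theoretic stable pair
invariants, where $y$ is the refinement parameter. We compute $Z$ in all
degrees when $y^2$ is a root of unity of order 2 or 3. For $y^2=-1$ the
result is the real topological vertex sum of Krefl and Walcher. As an
application, we prove the integrality conjecture for the real
Gopakumar--Vafa invariants defined by this sum, and we express them, in every
genus, by the refined BPS invariants of $X$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $X$ be the total space of the canonical bundle of $\BP^2$. The stable
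pair invariants of $X$ of Pandharipande and Thomas [PT1] were refined by
Nekrasov and Okounkov [NO] to Laurent polynomials in a variable $y$. Their
generating series $Z(x,y,Q)$ defines the refined BPS invariants
$\Omega_d(x,y)$ of $X$. For $y=1$, $Z$ is given by the topological vertex.
For general $y$, see Choi, Katz and Klemm [CKK], Iqbal and Koz\c{c}az [IK],
and Kononov, Pi and Shen [KPS].

There is a second series attached to $X$, which is meant to count curves
invariant under complex conjugation. Krefl and Walcher [KW] wrote it as a
signed sum $Z^{\BR}$ over pairs of partitions, by means of a real version of
the topological vertex (see also [KPW]). Following Walcher [W], they expanded
$Z^{\BR}$ in real Gopakumar--Vafa invariants $n^{\BR}_{g,d}$. The conjecture,
supported by their computations in low degrees, is that these numbers are
integers, that only finitely many of them are non-zero for each $d$, and that
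they vanish unless $g+d$ is odd. The corresponding integrality for the usual
vertex was proved by Peng [Pe] and Konishi [Ko], and the real statement for
local curves by Georgieva and Ionel [GI]. To our knowledge the case of $X$
has remained open.

In this paper we show that $Z^{\BR}$ is the specialization of $Z$ at
$y=i=\sqrt{-1}$ (Theorem 1.4). We then prove the conjecture, together with
the formula
\begin{equation*}
\sum_{g\ge 0} n^{\BR}_{g,d}\,(\xi\iv-\xi)^g = i^{d+1}\,\Omega_d(i\xi,i)
\end{equation*}
(Theorem 3.1). Thus the real invariants of all genera are determined by the
refined BPS invariants. We also obtain a formula for $Z$ at a cube root of
unity. The principle that refined counts at $y^2=-1$ should be real counts is
familiar for curves on surfaces, from Block and G\"ottsche [BG] and G\"ottsche
and Shende [GS]. Throughout, $Z^{\BR}$ is defined by the vertex sum. Its
comparison with real Gromov--Witten theory is a separate question, which is
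not treated here.

The numbers 2 and 3 are the orders of the non-trivial regular elements of the
Weyl group of $PGL_3$. We show that, at the corresponding root of unity, only
those torus fixed pairs contribute which are fixed by the regular element.
Evaluations of graded traces at roots of unity by regular elements are due to
Springer [Sp] for flag varieties and to Shoji [Sh] for Springer fibres. In
our situation the eigenvector of the regular element is a vector field on the
moduli space, and we use it as a cosection in the sense of Kiem and Li [KL].
For the integrality we also need a theorem of Mellit [Me], and a version of
his graph argument in the presence of an involution.

\section{Statement of the main result}

\para
Put $S=\BP^2$, and let $\pi:X\to S$ be the projection. The group
$G=PGL_3\times\BC^*$ acts on $X$. The first factor acts by the natural lift,
which preserves the holomorphic volume form. The second factor, whose
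coordinate is $y$, scales the fibres so that the fibrewise linear functions
have character $\ka=y^2$.

Let $M=M_{n,d}$ be the moduli scheme of stable pairs
$I=[\CO_X\to F]$ of degree $d$ with $\chi(F)=n$. It is projective, since
every compact curve in $X$ lies in the zero section. It carries a
$G$-equivariant symmetric obstruction theory, with obstruction sheaf
$\Omega_M\otimes\ka\iv$ ([PT1], [NO]). Put $E=\pi_*F$. Applying the
expression
\begin{equation*}
P=\chi_S(\CO_S,E)-\chi_S(E,E)
\end{equation*}
to the universal pair, we get a class $P\in K^0_G(M)$ of rank $n+d^2$. The
Koszul resolution of $F$ by $\pi^*E$ and Serre duality give
$\chi_X(F,F)=\chi_S(E,E)-\ka\iv\chi_S(E,E)^\vee$. Hence
\begin{equation*}
\tag{1.1.1}
T\vir=\chi(\CO_X,F)+\chi(F,\CO_X)-\chi(F,F)=P-\ka\iv P^\vee,
\end{equation*}
and $K^{1/2}=y^{-\rk P}(\det P)\iv$ is a square root of the virtual canonical
bundle. The character
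$\chi_{n,d}=\chi(M,\CO\vir\otimes K^{1/2})$ of $G$ depends only on $y$
([NO]; see 2.3). We put
\begin{equation*}
Z(x,y,Q)=\sum_{n,d}\chi_{n,d}(y)\,(-x)^nQ^d .
\end{equation*}

\para
Let $\Exp f=\exp\sum_{m\ge1}\psi_m(f)/m$, where $\psi_m$ raises all variables
to the $m$-th power. The refined BPS invariants
$\Omega_d\in\BZ[y^{\pm1}]((x))$ are defined by
\begin{equation*}
\tag{1.2.1}
Z(x,y,Q)=\Exp\sum_{d\ge1}\frac{(-1)^d\,\Omega_d(x,y)}{x+x\iv-y-y\iv}\,Q^d .
\end{equation*}
One expects that $\Omega_d$ is the character of a finite dimensional
$SL_2\times SL_2$-module ([CKK]). We do not assume this.

\para
We identify a partition $\la$ with its set of boxes $(b,k)$, where $b\ge0$ is
the row and $k\ge0$ is the column, and write $\la'$ for its transpose. Put
$c(\la)=\sum(k-b)$ and $k(\la)=\sum k$, the sums being over the boxes. Let
$q^\rho=(q^{1/2},q^{3/2},\dots)$, and define, using skew Schur functions,
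\begin{equation*}
V_{\la\mu}(q)=\sum_\eta s_{\la/\eta}(q^\rho)s_{\mu/\eta}(q^\rho),\qquad
V_\la(q)=\sum_\eta s_{\la/\eta}(q^\rho).
\end{equation*}
When $q=\xi^2$, we take $q^{1/2}=\xi$. The complex and the real vertex sums
are
\begin{align*}
Z^{\BC}(q,Q)&=\sum_{\la,\mu,\nu}(-Q)^{|\la|+|\mu|+|\nu|}
 q^{3c(\la)+3c(\mu)+3c(\nu)}V_{\la\mu}(q)V_{\la\nu}(q)V_{\mu\nu}(q),\\
Z^{\BR}(\xi,Q)&=\sum_{\la,\nu}(-1)^{|\la|+k(\nu)}Q^{2|\la|+|\nu|}
 \xi^{6c(\la)+3c(\nu)}V_\la(\xi^2)V_{\la\nu}(\xi^2).
\end{align*}
The second one is the sum of [KW], up to conventions concerning transposition
and the signs of the variables. There are unique rational functions
$R_d(\xi)$ such that
\begin{equation*}
\tag{1.3.1}
\log Z^{\BR}(\xi,Q)=\frac12\log Z^{\BC}(\xi^2,Q^2)
 +\sum_{d\ge1}\ \sum_{m\ \mathrm{odd}}\frac1m\,
   \frac{R_d(\xi^m)}{\xi^{-m}-\xi^m}\,Q^{md}.
\end{equation*}
The conjecture of [W], [KW] says that
$R_d=\sum_{g\ge0}n^{\BR}_{g,d}(\xi\iv-\xi)^g$ is a finite sum with integer
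coefficients, in which $g+d$ is odd.

Our main result is the following. It is proved in Section 2.

\begin{thm}
\begin{enumerate}
\item[(i)] We have
\begin{equation*}
Z(i\xi,\,i,\,-iQ)=Z^{\BR}(\xi,Q)=Z^{\BR}(-\xi,-Q).
\end{equation*}
\item[(ii)] If $\omega$ is a primitive cube root of unity, then
\begin{equation*}
Z(x,\omega,Q)=\sum_\la(-Q^3)^{|\la|}x^{9c(\la)}V_{\la\la}(x^3).
\end{equation*}
\end{enumerate}
\end{thm}

\section{Proof of Theorem 1.4}

\para
Let $T\subset PGL_3$ be the diagonal torus and $\wt T=T\times\BC^*$. Let
$p_0,p_1,p_2$ be the fixed points in $S$, and $\CU_0,\CU_1,\CU_2$ the toric
charts of $X$. The coordinates on $\CU_0$ have characters $t_1,t_2,t_3$,
where the last one is the fibre coordinate and $t_1t_2t_3=\ka$. The
coordinates on $\CU_1$ have characters $t_1\iv,\ t_2/t_1,\ t_1^3t_3$, and
similarly for $\CU_2$.

We recall the $\wt T$-fixed pairs from [PT2, \S2]. The support $C$ of $F$ is
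given by a partition on each coordinate line. Here the box $(b,k)$ stands for
the monomial of degree $b$ in the normal coordinate inside $S$ and of degree
$k$ in the fibre coordinate. Let $\la,\mu$ be the partitions on the first two
axes of $\CU_0$. Let $\mathsf M$ be the direct sum of the localizations of
$\CO_C(\CU_0)$ at the first and at the second coordinate. It has a basis
indexed by the two cylinders $\{(a,b,k)\mid(b,k)\in\la\}$ and
$\{(a,b,k)\mid(a,k)\in\mu\}$ in $\BZ^3$. The quotient $\mathsf M/\CO_C$ has
one dimensional weight spaces, indexed by
\begin{equation*}
\CB=\{(a,b,k)\mid k\ge0,\ \max(a,b)\ge0,\ a<\mu'_{k+1},\ b<\la'_{k+1}\},
\end{equation*}
and multiplication by a coordinate is non-zero between adjacent weights of
$\CB$. The set $\CB$ is convex for the product order on $\BZ^3$. The module
$F(\CU_0)$ is the preimage in $\mathsf M$ of the submodule spanned by a
finite upper set $J\subset\CB$. The choices on the three charts are
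independent.

For $r\ge0$ put $\eta^{(r)}=\{(b,k)\mid(b-r,b,k)\in\CB-J\}$. Then
$\eta=\eta^{(0)}\subset\eta^{(1)}\subset\cdots$ is a chain of partitions which
grows by horizontal strips and is eventually equal to $\la$. Exchanging $a$
and $b$, we get a chain from $\eta$ to $\mu$. This is a bijection between the
sets $J$ and such pairs of chains. We call
$\sum_r(r+\frac12)|\eta^{(r+1)}/\eta^{(r)}|$ the weight of the chain, so that
the chains from $\eta$ to $\la$ have generating function
$s_{\la/\eta}(q^\rho)$. If $\nu$ is the third partition, we have
\begin{equation*}
\tag{2.1.1}
n=3c(\la)+3c(\mu)+3c(\nu)+(\text{the sum of the weights of the six chains}).
\end{equation*}
Indeed, consider the half $a\ge b$ of the first cylinder and the half
$b\ge a$ of the second, counting their points with $a=b$ with multiplicity
$1/2$. The excess of $F(\CU_0)$ over these halves is the sum of the weights
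of its two chains. For a box $(b,k)\in\la$, the half line coming from $\CU_1$
is $a\le 3k-2b$, and it overlaps $a\ge b$ in a segment of signed length
$3(k-b)$. So (2.1.1) follows from the \v Cech complex.

Let $N_p$ be the Zariski tangent space of $M$ at $p$. The next lemma is known
(cf. [PT2], [CKK]); we include a short proof.

\begin{lem}
We have $N_p^T=0$ for $p\in M^{\wt T}$. Hence $M^T=M^{\wt T}$ is a finite set.
\end{lem}
\begin{proof}
We have $N_p=\Hom(I,F)$. Since $\mathcal Ext^{-1}(I,F)=0$, this space embeds
in the product of the corresponding spaces on the charts. On $\CU_0$ there is
an exact sequence
\begin{equation*}
\Ext^1(J,F)\to\Hom(I,F)\to\Hom(I_C,F),
\end{equation*}
and it is enough to show that no weight $\ka^j=(j,j,j)$ occurs in the outer
terms. The last term embeds in $\Hom(I_C,\mathsf M)$. The transverse part of
any weight of this module is a tangent weight of the Hilbert scheme of
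$\BC^2$ at $\la$ or $\mu$. Such a weight has one negative and one non-negative
entry, so it is not $(j,j)$.

Since $\Ext^*(J,\mathsf M)=0$, the first term is $\Hom(J,\mathsf M/F)$. Let
$\phi\ne0$ be an element of weight $\ka^j$. Choose $\beta=(a,b,k)\in J$ with
$\phi(\beta)\ne0$ and $a-k$ maximal. Then $\beta'=\beta+(j,j,j)$ lies in
$\CB-J$, so $j<0$. It follows that $k\ge1$ and $\beta-e_3\in\CB$. If
$\beta-e_3\in J$, then $\phi(\beta-e_3)\ne0$. Otherwise
$\beta'\le\beta'+e_1\le\beta-e_3$ shows that $\beta'+e_1\in\CB-J$, and then
$\beta+e_1\in J$ and $\phi(\beta+e_1)\ne0$. Both cases contradict the
maximality.

The last assertion holds because every connected component of the projective
scheme $M^T$ contains a $\wt T$-fixed point.
\end{proof}

\para
Let $p\in M^T$. The stabilizer $G_p$ contains the central factor $\BC^*$,
which acts on $N_p$ and $P_p$ through integral powers of $\ka$. By (1.1.1)
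the virtual $G_p$-module $N_p-P_p$ is invariant under
$V\mapsto\ka\iv V^\vee$. If $D$ is its part of non-negative degree in $\ka$,
we therefore have
\begin{equation*}
\tag{2.3.1}
N_p-P_p=D+\ka\iv D^\vee .
\end{equation*}
Taking ranks and determinants, we obtain
\begin{equation*}
\tag{2.3.2}
\dim N_p\equiv n+d \pmod 2,\qquad
K^{1/2}_p=y^{-\dim N_p}(\det N_p)\iv ,
\end{equation*}
the latter as characters of $G_p$. Localization with respect to $\wt T$ now
gives
\begin{equation*}
\chi_{n,d}=\sum_{p\in M^T}\ \prod_{\theta}\,(-y)\iv\frac{1-\ka\theta}{1-\theta},
\end{equation*}
where $\theta$ runs over the weights of $N_p$. Along a generic one parameter
subgroup of $T$, each factor tends to $(-y)^{\pm1}$. As observed in [NO],
this implies that the Laurent polynomial $\chi_{n,d}$ is constant on $T$, and
hence on $PGL_3$. Comparing the limits along a subgroup and its inverse, and
using (2.3.2) and (2.1.1), we get
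\begin{equation*}
\tag{2.3.3}
\begin{gathered}
Z(x,y\iv,Q)=Z(x,y,Q)=Z(-x,-y,-Q),\\
Z(q,1,Q)=Z^{\BC}(q,Q).
\end{gathered}
\end{equation*}

The following proposition is the main step. We regard an element
$v\in\operatorname{Lie}T$ as a vector field on $M$. For $p\in M^T$, we write
$N_p^v$ for the kernel of $v$ on $N_p$.

\begin{prop}
Let $g\in G$ be an element of finite order normalizing $T$, with second
component $y$, and put $\zeta=y^2$. Let $v\in\operatorname{Lie}T$ satisfy
$\operatorname{Ad}(g)v=\zeta\iv v$. Assume that the set $\Sigma$ of zeros of
$v$ in $M^g$ is contained in $M^T$, and that neither $1$ nor $\zeta\iv$ is an
eigenvalue of $g$ on $N_p^v$ for $p\in\Sigma$. Then
\begin{equation*}
\tag{2.4.1}
\chi_{n,d}(y)=\sum_{p\in\Sigma}(-y)^{-\dim N_p}\,
   \frac{\det(1-\zeta g,\,N_p^v)}{\det(1-g,\,N_p^v)} .
\end{equation*}
\end{prop}
\begin{proof}
By 2.3, $\chi_{n,d}(y)$ is the trace of $g$. The fixed part of the
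obstruction theory is a perfect obstruction theory on $M^g$. The virtual
Lefschetz formula ([To], applied to $[M/\langle g\rangle]$; cf. [GP]) says
that
\begin{equation*}
\tag{2.4.2}
\chi_{n,d}(y)=\int_{[M^g]\vir}
 \frac{\ch_g(K^{1/2})\operatorname{td}(T\vir_{M^g})}
      {\ch_g(\Lambda_{-1}\mathcal N^\vee)} .
\end{equation*}
Here $\mathcal N$ is the moving part of $T\vir$, and $\ch_g$ multiplies the
Chern character of each eigenbundle by its eigenvalue.

Contraction with $v$ is a $g$-equivariant map
$\iota_v:\Omega_M\otimes\ka\iv\to\CO_M$. It induces a cosection of the
obstruction sheaf of $M^g$, which is surjective outside $\Sigma$. Take a
global resolution of the obstruction theory of $M^g$. Then $[M^g]\vir$ is the
intersection of a cone $\mathcal C$ in a vector bundle $\mathcal E$ with the
zero section. By [KL, \S4], $\iota_v$ vanishes on the support of
$\mathcal C$. Using a Hermitian metric, choose a continuous section $e$ of
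$\mathcal E$ which vanishes on $\Sigma$ and satisfies $\iota_v(e)>0$
elsewhere. Its graph meets $\mathcal C$ only over $\Sigma$. So the homology
class $[M^g]\vir$ is a sum of local contributions from the points of $\Sigma$.

Fix $p\in\Sigma$ and write $N_p=N'\oplus N_p^v$, where $N'$ is the image of
$v$. On $N'$ the operator $v$ maps the $\theta$-eigenspace of $g$
isomorphically onto the $\zeta\iv\theta$-eigenspace. By our assumption, the
eigenvalues $1$ and $\zeta\iv$ therefore have the same multiplicity $m$ on
$N_p$. Thus the tangent space and the obstruction space of $M^g$ at $p$ both
have dimension $m$, and the virtual dimension at $p$ is zero. We show that
\begin{equation*}
\tag{2.4.3}
\text{the contribution of $p$ to $[M^g]\vir$ is $(-1)^m[p]$.}
\end{equation*}

Let $H$ be the group generated by $T$ and $g$. Near $p$, the scheme $M$ with
its symmetric obstruction theory is the zero scheme of a 1-form $\alpha$ of
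weight $\ka$ on a smooth $H$-variety $A$ with $T_pA=N_p$. Moreover $\alpha$
is almost closed, that is, the coefficients of $d\alpha$ lie in the ideal of
$M$. (See [Be, \S3] and [BF, \S2]. The equivariant statement is given there
for $\BC^*$. Its proof consists in choosing equivariant splittings and lifts
on an affine neighbourhood of the fixed point, and so applies to the linearly
reductive group $H$.)

On the $m$-dimensional manifold $A^g$, the form $\alpha$ is a section of the
rank $m$ bundle $(\Omega_A\otimes\ka\iv)^g$, with zero scheme $M^g$. The
vector field $v$ is a section of the dual bundle, with a non-degenerate zero
at $p$. In dual local frames write $\alpha=(\alpha_1,\dots,\alpha_m)$ and
$v=z=(z_1,\dots,z_m)$. Then the $z_j$ are coordinates on $A^g$. The
contribution of $p$ may be computed in this local model, and with
$e=\bar z$, since the condition imposed on $e$ is convex. The cone is now the
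limit of the graphs of $\tau\alpha$ for $\tau\to\infty$.

Put $h=\iota_v\alpha=\sum z_j\alpha_j$. As $\alpha$ is $T$-invariant, we have
$dh=-\iota_vd\alpha$. Hence $|dh|\le C|z||\alpha|$ near $p$ in $A^g$, for a
constant $C$. At a point $z\ne0$ where $\alpha$ is a positive multiple of
$\bar z$, we have $h=|z||\alpha|>0$, and so $|dh|\le Ch$. If such points
accumulated at $p$, the curve selection lemma would give a real analytic arc
of them starting at $p$. Along this arc $\log h$ would have bounded
derivative, which is impossible because $h(p)=0$. Hence, in a small ball, the
graph of $\tau\alpha$ meets the graph of $\bar z$ only at the origin, for all
$0\le\tau\le\infty$. The intersection number is then independent of $\tau$,
and for $\tau=0$ it is $(-1)^m$. This proves (2.4.3).

By (2.3.2), the value at $p$ of the integrand in (2.4.2) is
\begin{equation*}
\frac{y^{-\dim N_p}}{\prod\theta}\cdot
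\frac{\prod_{\zeta\theta\ne1}(1-\zeta\theta)}{\prod_{\theta\ne1}(1-\theta\iv)}
=(-1)^m(-y)^{-\dim N_p}
\frac{\prod_{\zeta\theta\ne1}(1-\zeta\theta)}{\prod_{\theta\ne1}(1-\theta)},
\end{equation*}
where $\theta$ runs over the eigenvalues of $g$ on $N_p$. The eigenvalues on
$N'$ are permuted by multiplication by $\zeta$, so their factors cancel.
Together with (2.4.3) this gives (2.4.1).
\end{proof}

\para
We prove Theorem 1.4 (ii). Let $w\in PGL_3$ be the cyclic permutation of the
coordinates, and put $g=(w,\omega)$. Take for $v$ the appropriate one of the
eigenvectors $\operatorname{diag}(1,\omega^{\pm1},\omega^{\pm2})$. No
non-trivial character of $T$ is annihilated by $v$. Hence $\Sigma$ is the set
of $w$-fixed points in $M^T$, and $N_p^v=0$. The eigenvalues of $g$ on $N_p$
are permuted by $\omega$, so $\dim N_p$ is divisible by 3. By (2.4.1) and
(2.3.2) we get $\chi_{n,d}(\omega)=(-1)^{n+d}|\Sigma|$.

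A point of $\Sigma$ has the same partition $\la$ on the three lines, and is
determined by an arbitrary pair of chains on $\CU_0$. The assertion follows
from (2.1.1).

\para
We turn to (i). Let $y=\pm i$. Let $w$ be the transposition which exchanges
$t_1$ and $t_2$, and let $v=\operatorname{diag}(0,1,-1)$. Put $t=t_1t_2$. The
characters of $\wt T$ occurring in $N_p^v$ are of the form $t^a\ka^j$, with
$a\ne0$ by Lemma 2.2.

Identify $s\in\BC^*$ with the element $t_1=t_2=s$ of $T$, and put $g=(ws,y)$,
where $s$ has large prime order. A point fixed by $g$ is fixed by $g^4=s^4$,
hence by the whole subgroup $t_1=t_2$. If it is also a zero of $v$, it lies
in $M^T$. Thus $\Sigma$ is the set of $w$-fixed points in $M^T$. The
eigenvalues of $g$ on $N_p^v$ are of the form $\pm s^{2a}$, so Proposition
2.4 applies. Since (2.4.1) holds for infinitely many $s$, it is an identity
of rational functions of $s$, and we may let $s\to0$.

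Call $t^a\ka^j$ \emph{negative} if $a<0$, or if $a=0$ and $j<0$. For a
virtual character $V$, let $\ell(V)$ be the sum of the coefficients of the
negative monomials $t^a\ka^j$ in $V$. In the limit, the term of $p$ in
(2.4.1) is $(-y)^{-\dim N_p}(-1)^{\ell(N_p)}$.

The involution $\theta\mapsto\ka\iv\theta\iv$ exchanges the negative and the
non-negative monomials $t^a\ka^j$. The remaining monomials of the character
$D$ in (2.3.1) are paired by $w$. Hence
$\ell(D+\ka\iv D^\vee)\equiv\rk D\pmod2$. Since $(-y)^2=-1$, we may replace
$N_p$ by $P_p$, and we obtain
\begin{equation*}
\tag{2.6.1}
\chi_{n,d}(y)=y^{\,n+d^2}\sum_{p\in\Sigma}(-1)^{\ell(P_p)}.
\end{equation*}
A point $p\in\Sigma$ has the same partition $\la$ on the two lines through
$p_0$, and a partition $\nu$ on the third line $L$. Its two chains on $\CU_0$
coincide. Let $\eta$ be their initial term.

\begin{lem}
For $p\in\Sigma$ the following congruences hold modulo $2$.
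\begin{equation*}
\ell(P_p)\equiv|\eta|+\binom{|\nu|}2+\sum_{(b,k)\in\nu}b,\qquad
n\equiv|\eta|+|\nu|+\sum_{(b,k)\in\nu}(b+k).
\end{equation*}
\end{lem}
\begin{proof}
Let $\mathcal R$ be the completion of
$\BZ[t_1^{\pm1},t_2^{\pm1},\ka^{\pm1}]$ in the direction of large total degree
in $t_1,t_2$. For $f\in\mathcal R$, let $\Br f$ be the sum of its terms of
the form $t^a\ka^j$, reduced modulo 2. The map $\Br$ is multiplicative on
$w$-invariant elements, and it kills all elements $f+w(f)$. We denote duals
by a bar.

Let $E_L$ be the push-forward to $S$ of the structure sheaf of the component
of $C$ along $L$. Compute $\chi(E)$ and $\chi(E,E)$ by localization at
$p_0,p_1,p_2$. The denominator at $p_1$ is $(1-t_1\iv)(1-t_2/t_1)$, and the
restriction of $E-E_L$ to $p_1$ is divisible by $1-t_2/t_1$. So replacing $E$
by $E_L$ changes the sum of the terms at $p_1$ and $p_2$ by an element
$f+w(f)$ with $f\in\mathcal R$. Also $E_L$ vanishes at $p_0$.

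Let $\Phi\in\mathcal R$ be the character of $F(\CU_0)$. The restriction of
$E$ to $p_0$ is $E_0=(1-t_1)(1-t_2)\Phi$, and the two terms at $p_0$ are
$\Phi$ and $\Phi\bar E_0$. Every weight $(b,b,k)$ occurs in $\mathsf M$ with
even multiplicity, so
\begin{equation*}
A:=\Br\Phi=\sum_{(b,k)\in\eta}t^{\,b-k}\ka^k,\qquad \Br E_0=(1+t)A .
\end{equation*}
We conclude that
\begin{equation*}
\tag{2.7.1}
\begin{aligned}
\Br\chi(E)&=A+\Br\chi(E_L),\\
\Br\chi(E,E)&=A\bar A(1+t\iv)+\Br\chi(E_L,E_L).
\end{aligned}
\end{equation*}

Modulo 2, $\ell(A\bar A(1+t\iv))$ counts the terms of $A\bar A$ with $a=0$,
$j\ge0$, and those with $a=1$, $j<0$. A box $(b,k)$ of $\eta$ is the
numerator of $\min(b,k)+1$ terms of the first kind, and the denominator of
$\min(b+1,k)$ terms of the second kind. It contributes 1 to $\ell(A)$ if
$b<k$, and 0 otherwise. The sum of these three numbers is always odd. Hence
the terms involving $A$ contribute $|\eta|$ to $\ell(P_p)$.

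The class $E_L$ is a sum of line bundles $\mathcal L_{b,k}$ on $L$, one for
each box of $\nu$, with fibre $t_1^{3k-b}t_3^k$ at $p_1$. Put
$h_m=(t_1^{m+1}-t_2^{m+1})/(t_1-t_2)$ for $m\in\BZ$. Then $\Br h_m$ is
$t^{m/2}$ for even $m$, and 0 for odd $m$. With $m=3k-b$ and $m'=3k'-b'$, we
have
\begin{equation*}
\chi(\mathcal L_{b,k})=t_3^kh_m,\qquad
\chi_S(\mathcal L_{b,k},\mathcal L_{b',k'})
   =t_3^{k'-k}(h_{m'-m}-h_{m'-m+1}).
\end{equation*}
Writing $c=k-b$ and $c'=k'-b'$, we get
\begin{equation*}
\tag{2.7.2}
\Br\chi(E_L)=\sum_{c\ \mathrm{even}}t^{c/2}\ka^k,\qquad
\Br\chi(E_L,E_L)=\sum t^{\lceil(c'-c)/2\rceil}\ka^{k'-k}.
\end{equation*}
In the second sum, an unordered pair of distinct boxes gives exactly one
negative term, except that a pair with $c=c'+1$ and $k\le k'$ gives none. For
a given $(b',k')$ there are $\min(b',k'+1)$ exceptional pairs. In the first
sum, $(b,k)$ gives a negative term if and only if $b-k$ is even and positive.
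Adding 1 to $\min(b,k+1)$ in exactly this case produces a number congruent to
$b$. Hence $E_L$ contributes $\binom{|\nu|}2+\sum b$, and the first
congruence is proved.

Finally, $n$ is congruent to the number of terms of $\Br\chi(E)$. So the
second congruence follows from (2.7.1) and (2.7.2).
\end{proof}

\para
Since $d=2|\la|+|\nu|$, we have
$y^{d^2}=y^{|\nu|^2}=(-1)^{\binom{|\nu|}2}y^{|\nu|}$. By Lemma 2.7, the formula
(2.6.1) becomes
\begin{equation*}
\chi_{n,d}(y)=\sum_{p\in\Sigma}(-y)^{n+|\nu|}(-1)^{k(\nu)} .
\end{equation*}
For given $\la,\nu$, a point of $\Sigma$ consists of one chain ending in
$\la$ on $\CU_0$, and an arbitrary pair of chains on $\CU_1$. Each of these
chains occurs twice in (2.1.1). So the sum of $\xi^n$ over these points is
$\xi^{6c(\la)+3c(\nu)}V_\la(\xi^2)V_{\la\nu}(\xi^2)$. Taking $y=-i$ and
$y=i$, we obtain
\begin{equation*}
Z(i\xi,-i,-iQ)=Z^{\BR}(\xi,Q),\qquad Z(i\xi,i,-iQ)=Z^{\BR}(-\xi,-Q).
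\end{equation*}
The left hand sides are equal by (2.3.3). This completes the proof of
Theorem 1.4.

\section{Applications}

We now prove the conjecture stated in 1.3.

\begin{thm}
For each $d\ge1$ there are integers $n^{\BR}_{g,d}$, which vanish for large
$g$ and whenever $g+d$ is even, such that
\begin{equation*}
R_d(\xi)=\sum_{g\ge0}n^{\BR}_{g,d}\,(\xi\iv-\xi)^g=i^{d+1}\,\Omega_d(i\xi,i).
\end{equation*}
\end{thm}

Besides Theorem 1.4, the proof requires the fact that $R_d$ is a Laurent
polynomial. We establish this in 3.2--3.4, by realizing $Z^{\BC}$ and
$Z^{\BR}$ as two traces on one symmetric algebra. Square brackets denote
plethystic substitution.

\para
Let $\Gamma=\BC^*\times\BC^*\times\{1,\sigma\}$, and let $\xi,Q,\ve$ be the
basic characters of the three factors. Put $W=\xi\oplus\ve\xi$. By a
\emph{module} we mean a direct sum of $\BZ/2$-graded polynomial functors of
four vector spaces $\mathbf X=(X_1,X_2,Y_1,Y_2)$, with an action of $\Gamma$
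in which $\sigma$ exchanges the indices 1 and 2. All traces are supertraces,
and degrees in $Q$ are non-negative.

Let $A_{\la_1\la_2\mu_1\mu_2}$ be the multiplicity spaces of the products of
Schur functors in a module $A$. We denote by $A^+$ the ordinary character of
$A$, a symmetric function of four alphabets. Its twisted character is
\begin{equation*}
A^-=\sum_{\la,\mu}\operatorname{Tr}\bigl((\xi,Q,\sigma),A_{\la\la\mu\mu}\bigr)\,
 s_\la[X]s_\mu[Y].
\end{equation*}
This is the trace of $(\xi,Q,\sigma)$ composed with diagonal matrices on
$X_1$ and $Y_1$ whose entries form the alphabets $X$ and $Y$. Separating the
odd and the even powers of this operator, we get
\begin{equation*}
\tag{3.2.1}
\log(\Sym A)^-=\frac12\log(\Sym A)^+(\xi^2,Q^2;X,X,Y,Y)
  +\sum_{m\ \mathrm{odd}}\frac{\psi_m(A^-)}m .
\end{equation*}

We call $A$ \emph{admissible} if it has the same two characters as
$\Sym(L_A\otimes\Sym W)$, where $L_A$ is a module without constant term whose
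multiplicity spaces are finite dimensional in each degree in $Q$. For two
modules we define the $\Gamma$-module
\begin{equation*}
\langle A,B\rangle=
\bigl(A(\mathbf X)\otimes B(\mathbf X^*\otimes\Lambda W)\bigr)^{GL(\mathbf X)} .
\end{equation*}
Here $\Lambda W$ is graded by parity, $GL(\mathbf X)$ is the product of the
four general linear groups, and the dimensions are taken to be large. Only
the multiplicity spaces with $\la_1=\la_2$ and $\mu_1=\mu_2$ contribute to
the trace of $\sigma$. Hence
\begin{equation*}
\tag{3.2.2}
\langle A,B\rangle^\pm=\langle A^\pm,B^\pm\rangle ,
\end{equation*}
where the scalar product on the right makes the functions $s_\la[uX]$
orthonormal in each alphabet. Here and below $u=1/(1-q)$, with $q=\xi$ in the
case $+$ and $q=\xi^2$ in the case $-$.

The next lemma extends the gluing argument of [Me] to twisted characters.

\begin{lem}
Let $A$ and $B$ be admissible. Assume that in $L_B$ the degree in $\mathbf X$
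is at most twice the degree in $Q$. Then $\langle A,B\rangle$ is admissible.
\end{lem}
\begin{proof}
By Schur--Weyl duality, $L_A$ and $L_B$ are given by representations of
products of four symmetric groups. By the fundamental theorems of invariant
theory, $\langle A,B\rangle$ is then a direct sum over bipartite graphs with
edges of four colours. Let $\mathsf V$ and $\mathsf E$ be the sets of vertices
and edges of a graph. Its summand is the space of invariants, under the
automorphisms of the graph, of
\begin{equation*}
\Bigl(\bigotimes_{a\in\mathsf V}L(a)\Bigr)\otimes
\Sym(W\otimes\BC^{\mathsf V})\otimes\Lambda(W\otimes\BC^{\mathsf E}),
\end{equation*}
where $L(a)$ is the representation which $L_A$ or $L_B$ attaches to the edges
at $a$. The whole sum is the symmetric algebra of the sum over connected
graphs. By the assumption, finitely many connected graphs occur in each
degree in $Q$.

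Orient the edges from the $B$-side to the $A$-side. All automorphisms
preserve this orientation, including those which change the colours by
$\sigma$. So for a connected graph we have an equivariant exact sequence
\begin{equation*}
0\to H_1\to\BC^{\mathsf E}\to\BC^{\mathsf V}\to\BC\to0 .
\end{equation*}
It follows that the product of the last two factors above has the same traces
as $\Lambda(W\otimes H_1)\otimes\Sym W$. The first factor of this product is
finite dimensional, and the lemma follows.
\end{proof}

\para
Let $\wt H_\la$ be the modified Macdonald polynomial with parameters
$q_1,q_2$. Put $\Delta_\la=\prod(q_1^a-q_2^{l+1})(q_1^{a+1}-q_2^l)$, where
$a,l$ run over the arm and leg lengths of the boxes. The genus zero case of
the main theorem of [Me] states that, for any alphabets $U_1,\dots,U_r$,
\begin{equation*}
\tag{3.4.1}
\sum_\la\frac{Q^{|\la|}}{\Delta_\la}\prod_{j=1}^r\wt H_\la[U_j]
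  =\Exp\frac{\mathbf L}{(1-q_1)(1-q_2)},
\end{equation*}
where the coefficients of $\mathbf L$ in the Schur basis lie in
$\BZ[q_1,q_2]$.

Put $B_\la=\sum_{(b,k)\in\la}q_1^kq_2^b$. We have
$\wt H_\la[1-z]=\Exp[-zB_\la]$ for a single variable $z$, and
$\nabla_\la:=\wt H_\la[-1]=\prod(-q_1^kq_2^b)$. Using arbitrarily many
variables $z$, we see that the series
\begin{equation*}
\mathcal K=\sum_\la\frac{Q^{|\la|}\nabla_\la^2}{\Delta_\la}
   \wt H_\la[X]\wt H_\la[-Y],\qquad
\mathcal H=\sum_\nu\frac{Q^{|\nu|}\nabla_\nu^3}{\Delta_\nu}\Exp[UB_\nu]
\end{equation*}
also have the form of the right hand side of (3.4.1).

For $(q_1,q_2)=(q,q\iv)$ we have $\wt H_\la[X]=s_\la[uX]/s_\la[u]$, and
$\Delta_\la\iv=s_\la(q^\rho)^2$ by the hook formula. So in this case
\begin{equation*}
\tag{3.4.2}
\mathcal K=\sum_\la(-qQ)^{|\la|}q^{2c(\la)}s_\la[uX]s_{\la'}[uY].
\end{equation*}
For $(q_1,q_2)=(-\xi,\xi\iv)$, the hook formula gives
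$\Delta_\nu\iv=s_\nu(q^\rho)$ with $q=\xi^2$.

Let $B$ be the product of two copies of (3.4.2), in $(X_1,Y_1)$ and in
$(X_2,Y_2)$, with $q=\xi$, the copies being exchanged by $\sigma$. It is
admissible and satisfies the assumption of Lemma 3.3. By (3.2.1), $B^-$ is
(3.4.2) with $q=\xi^2$ and with $Q^2$ in place of $Q$.

Let $A$ be the tensor product of
\begin{equation*}
\Sym\bigl((\xi\iv X_1\otimes X_2\oplus X_1\oplus X_2\oplus Y_1\oplus Y_2)
  \otimes\Sym W\bigr)
\end{equation*}
with the module obtained from the exponential form of $\mathcal H$ by the
substitution
\begin{equation*}
(q_1,q_2,Q,U)\mapsto\bigl(\ve\xi,\ \xi\iv,\ \ve Q,\ \xi\iv(Y_1\oplus Y_2)\bigr).
\end{equation*}
This substitution takes $1/(1-q_1)(1-q_2)$ to $-\xi\Sym W$, so $A$ is
admissible.

Put $D_\nu=u+(q\iv-1)\sum_{(b,k)\in\nu}q^{k-b}$. The Cauchy identity gives
\begin{align*}
A^+={}&\sum_{\la,\mu}q^{-(|\la|+|\mu|)/2}V_{\la\mu}(q)s_\la[uX_1]s_\mu[uX_2]\\
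 &\times\sum_\nu(-Q)^{|\nu|}q^{3c(\nu)}s_\nu(q^\rho)^2\Exp[u(Y_1+Y_2)D_\nu].
\end{align*}
Similarly, by (3.2.1) and Littlewood's identity
$\sum_\eta s_\eta=\exp(\sum_{m\ \mathrm{odd}}p_m/m+\sum_mp_m^2/2m)$ in terms
of power sums, we have
\begin{align*}
A^-={}&\sum_\la\xi^{-|\la|}V_\la(q)s_\la[uX]\\
 &\times\sum_\nu(-1)^{k(\nu)}Q^{|\nu|}\xi^{3c(\nu)}s_\nu(q^\rho)\Exp[uYD_\nu].
\end{align*}
The cyclic symmetry of the topological vertex [ORV], with one leg empty, is
the identity
\begin{equation*}
V_{\la\nu}(q)=q^{|\la|/2-c(\la)}s_\nu(q^\rho)\,s_{\la'}[D_\nu].
\end{equation*}
Since the scalar product of $s_{\la'}[uY]$ with $\Exp[uYD_\nu]$ is
$s_{\la'}[D_\nu]$, it follows from (3.2.2) that
\begin{equation*}
\langle A,B\rangle^+=Z^{\BC}(\xi,Q),\qquad
\langle A,B\rangle^-=Z^{\BR}(\xi,Q).
\end{equation*}
By Lemma 3.3, these are the characters of $\Sym(L\otimes\Sym W)$, where
$L=\bigoplus_dQ^dL_d$ and each $L_d$ is finite dimensional. We have
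$(\Sym W)^-=1/(1-\xi^2)$. Comparing (3.2.1) with (1.3.1), we conclude that
\begin{equation*}
\tag{3.4.3}
R_d=\xi\iv L_d^-\in\BZ[\xi,\xi\iv].
\end{equation*}

\para
We complete the proof of Theorem 3.1. For $q=\xi^2$, the $m$-th power sum of
$q^\rho$ is $1/(\xi^{-m}-\xi^m)$. So the substitution $\xi\mapsto-\xi\iv$
takes $s_{\la/\eta}(q^\rho)$ to $s_{\la'/\eta'}(q^\rho)$. We also have
$c(\nu')=-c(\nu)$ and $k(\nu')=k(\nu)-c(\nu)$. Hence this substitution fixes
$Z^{\BR}(\xi,Q)$ and $Z^{\BC}(\xi^2,Q^2)$, and therefore fixes $R_d$. By
(3.4.3), $R_d$ is a polynomial in $\xi\iv-\xi$ with integer coefficients.

The second equality in Theorem 1.4 (i) gives
$R_d(-\xi)=(-1)^{d-1}R_d(\xi)$. This is the assertion on the parity of $g+d$.

Let $f(x,y,Q)$ be the argument of $\Exp$ in (1.2.1). By (2.3.3) and M\"obius
inversion, $f(-x,-y,-Q)=f(x,y,Q)$. Hence the value of $\psi_m(f)$ at
$(i\xi,i,-iQ)$ is $f(\xi^m,1,Q^m)$ for even $m$, and $f(i\xi^m,i,-iQ^m)$ for
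odd $m$. The terms with even $m$ in $\log Z$ add up to
$\frac12\log Z^{\BC}(\xi^2,Q^2)$. By Theorem 1.4 (i) and the uniqueness in
(1.3.1), we get
\begin{equation*}
\sum_d\frac{R_d(\xi)}{\xi\iv-\xi}\,Q^d=f(i\xi,i,-iQ)
 =\sum_d\frac{i^d\,\Omega_d(i\xi,i)}{i(\xi-\xi\iv)}\,Q^d .
\end{equation*}
Thus $R_d=i^{d+1}\Omega_d(i\xi,i)$, and Theorem 3.1 is proved.

\rem
Write $(a,b)$ for the product of the irreducible characters of $SL_2$ of
dimension $a$ in $x$ and of dimension $b$ in $y$. The first refined BPS
invariants, as listed in [CKK], are $\Omega_1=(1,3)$, $\Omega_2=(1,6)$,
$\Omega_3=(2,10)+(1,7)$ and
\begin{equation*}
\Omega_4=(4,15)+(3,12)+(2,13)+(2,11)+(2,9)+(1,14)+(1,10)+(1,6).
\end{equation*}
With $s=\xi\iv-\xi$, these values and that of $\Omega_5$ give
\begin{equation*}
R_1=1,\quad R_2=0,\quad R_3=-1,\quad R_4=3s+s^3,\quad
R_5=5+10s^2+6s^4+s^6,
\end{equation*}
which agree, up to sign conventions, with the numbers computed in [KW].

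\medskip
Finally we record a consequence of Theorem 1.4 (ii).

\begin{cor}
If $d$ is prime to $3$, then $\Omega_d(x,y)$ is divisible by $y^2+1+y^{-2}$.
\end{cor}
\begin{proof}
With $f$ as in 3.5, we have
$f=\sum_m\frac{\mu(m)}m\log Z(x^m,y^m,Q^m)$, where $\mu$ is the M\"obius
function. Put $y=\omega$. The terms with $3\mid m$ are series in $Q^3$, and by
Theorem 1.4 (ii) so are the other terms. Hence $\Omega_d(x,\omega)=0$ for
both primitive cube roots of unity $\omega$. Since
$f(-x,-y,-Q)=f(x,y,Q)$, we also have $\Omega_d(x,-\omega)=0$.
\end{proof}

\end{document}
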